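\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\kf}{\mathfrak k}
\newcommand{\gf}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\hkq}{/\!/\!/}

\title{Short and Long Edges for Nahm's Equations on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limits of the hyperk\"ahler metrics on Nahm--Kirchhoff moduli
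spaces as an edge becomes short or long. For short edges this proves a
conjecture of Maiza. For long edges we obtain the limit of the K\"ahler
potential for arbitrary Higgs fields, and an exponentially accurate model for
the metric when the Higgs field is regular semisimple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nahm's equations on an interval were used by Kronheimer \cite{Kr88} to put a
hyperk\"ahler metric on $T^*G$, where $G$ is the complexification of a compact
Lie group $K$. The interval may be replaced by a metric graph with boundary,
provided the Higgs fields obey Kirchhoff's law at the interior vertices. The
resulting Nahm--Kirchhoff moduli spaces $\M_\ell$ were introduced by Maiza
\cite{Mai}. They are all biholomorphic to a single complex manifold $\M_\C$,
but the metric $g_\ell$ depends on the vector $\ell$ of edge lengths. Each
open cone in the moduli space of tropical curves thus carries a family of
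hyperk\"ahler metrics, and the problem is to describe this family at the
boundary of the cone.

In \cite[\S6]{Mai} this was studied at the level of the gauge transformations
which relate $\M_\ell$ to $\M_\C$. These were shown to converge when an
internal edge shrinks to a point, and it was conjectured that $g_\ell$
converges to the metric of the contracted graph \cite[Conjecture 6.11]{Mai}.
For a long edge with regular semisimple Higgs field they were shown to be
exponentially confined near the centraliser of that field. It was also pointed
out that a naive splitting as a torus quotient cannot hold, and the limit of
the metric was left as an open problem.

In this paper we shall settle both questions. The difficulty noted in
\cite{Mai} is the need for uniform control of the orthogonal complements to
the gauge orbits. We avoid it by working with the three K\"ahler forms, which
determine the metric and can be computed in any gauge. In \S2 we express them
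in terms of a finite-dimensional flow. It follows in \S3 that $g_\ell$ is
real-analytic in $\ell$ up to every face where a forest of internal edges has
length zero (Theorem \ref{short}), which proves the conjecture. A shrinking
loop behaves differently: it leaves behind a copy of $\kf\otimes\HH$.

In \S4 we let any set of edges become long, with no assumption on the Higgs
fields. The main step is an estimate for Kronheimer's K\"ahler potential which
holds at every point of $T^*G$ and for every length (Theorem \ref{global}). It
splits the potential into a term linear in the length, one term for each end
of the interval, and an explicit error inversely proportional to the length.
We deduce that the K\"ahler form, after removal of its divergent part,
converges as a current on the whole of $\M_\C$ (Theorem \ref{currents}).

In \S5 we treat a long edge whose Higgs field is regular, assuming that its
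removal does not cut off any vertex from the boundary. We prove that $g_\ell$
is exponentially close, with all derivatives, to a hyperk\"ahler metric in
which the edge is replaced by a torus quotient of two hyperk\"ahler implosions
(Theorem \ref{long}). The length survives only as the parameter in the
renormalised metric on the implosion. Consequently $\M_\ell$ collapses with
locally bounded curvature, and the limit is the product of a Euclidean space
with a hyperk\"ahler quotient involving two adjoint orbits (Corollary
\ref{GH}). Outside these hypotheses we claim only the weaker convergence of
\S4. Finally \S6 works out the case $K=SU(2)$ and shows that the lower bound
of Theorem \ref{global} is sharp.

The renormalised metric is due to Bielawski \cite{Bi1,Bi2}. He used it, and
torus quotients of the kind just described, to approximate monopole metrics,
that is, for unitary groups and Nahm data with poles. This is the closest
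precedent for \S5. For general $K$ the half-line spaces we need form the top
stratum of the Nahm implosion of Dancer, Kirwan and R\"oser \cite{DKR}, who
also showed that attaching an interval shifts Bielawski's parameter by its
length. A stratified hyperk\"ahler structure on the full universal implosion
has recently been obtained by Crooks and Mayrand \cite{CM}; we shall not need
it. The variational method of \S4 goes back to Donaldson \cite{Do}, and the
boundary value problem of \S5 is of the type introduced by Shilnikov
\cite{Sh}.

\medskip
\noindent{\bf Notation.} Throughout, $K$ is compact and connected, and its Lie
algebra $\kf$ has a fixed invariant inner product, extended to a Hermitian
product on $\gf=\kf\otimes\C$. We fix a maximal torus $\TT$, with Lie algebra
$\tf$ and normaliser $N(\TT)$. The indices $(ijk)$ are always a cyclic
permutation of $(123)$, and $\hkq$ denotes a hyperk\"ahler quotient
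\cite{HKLR}.

\section{Nahm's equations on a graph}

\subsection{The Moduli Space}
Nahm's equations for $T_0,\dots,T_3:[0,\ell]\to\kf$ read
\begin{equation}\label{Nahm}
\dot T_i+[T_0,T_i]=[T_j,T_k].
\end{equation}
(The convention of \cite{Mai} differs by the sign of $T_1,T_2,T_3$.) A path
$u$ in $K$ acts by $u.T_0=\Ad(u)T_0-\dot uu^{-1}$ and $u.T_i=\Ad(u)T_i$. The
$L^2$ metric $g$ is hyperk\"ahler, with K\"ahler forms
\begin{equation}\label{forms}
\omega_i=g(I_i\cdot,\cdot)=\int_0^\ell
\big(\langle dT_i\wedge dT_0\rangle+\langle dT_j\wedge dT_k\rangle\big)\,dt,
\qquad I_1I_2=I_3 .
\end{equation}
If we regard bilinear forms as maps from vectors to covectors, then on any
hyperk\"ahler manifold
\begin{equation}\label{recover}
g=\omega_1\,\omega_2^{-1}\,\omega_3 .
\end{equation}

Let $\Gamma$ be a finite connected oriented graph with edge set $E$, where the
edge $e$ runs from $e_-$ to $e_+$ and has length $\ell_e>0$. The vertices of
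degree one form the \emph{boundary}, which we assume non-empty. The other
vertices are \emph{interior} and form a set $V$. An edge is \emph{internal} if
both its ends are interior. We consider solutions of \eqref{Nahm} on all edges
such that
\begin{equation}\label{Kirchhoff}
\mu_{v,i}:=\sum_{e_+=v}T^e_i(\ell_e)-\sum_{e_-=v}T_i^e(0)=0
\qquad(v\in V,\ i=1,2,3).
\end{equation}
The moduli space $\M_\ell$ is the quotient by the gauge transformations which
are continuous on $\Gamma$ and trivial on the boundary. For a single edge it
is Kronheimer's space, which we denote by $N_\ell$.

Put $\alpha=T_0-iT_1$ and $\beta=T_2+iT_3$, so that
$\dot\beta+[\alpha,\beta]=0$. On the edge $e$ solve $\dot a=a\alpha$ with
$a(0)=1$, and set $g_e=a(\ell_e)^{-1}\in G$ and $\beta_e=\beta(0)$. Then
$\beta(t)=\Ad(a(t)^{-1})\beta_e$, and we obtain a map $\Psi_\ell$ from
$\M_\ell$ to
\[
\M_\C=\Big\{(g_e,\beta_e)\in(G\times\gf)^E\ \Big|\
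\sum_{e_+=v}\Ad(g_e)\beta_e=\sum_{e_-=v}\beta_e\ \ (v\in V)\Big\}\Big/G^V .
\]
Here $(k_v)\in G^V$ sends $(g_e,\beta_e)$ to
$(k_{e_+}g_ek_{e_-}^{-1},\Ad(k_{e_-})\beta_e)$, with $k_v=1$ on the boundary.
We shall use the following result, which is due to Kronheimer \cite{Kr88} for
a single edge and to Maiza \cite[\S\S3, 4, 6]{Mai} in general; compare also
the Kempf--Ness theorem of \cite{May}.

\begin{theorem}\label{known}
The $L^2$ metric makes $\M_\ell$ a hyperk\"ahler manifold, whose K\"ahler
forms pull back to the sum of the forms \eqref{forms} on the space of
solutions. It is the quotient $(\prod_eN_{\ell_e})\hkq K^V$ with moment map
\eqref{Kirchhoff}, and $\Psi_\ell:(\M_\ell,I_1)\to\M_\C$ is a biholomorphism.
\end{theorem}

\subsection{The K\"ahler Forms}
Every solution on $[0,\ell]$ has the form $u.(0,S)$, where $S=(S_1,S_2,S_3)$
solves the \emph{reduced equation}
\begin{equation}\label{reduced}
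\dot S=Q(S),\qquad Q(S)_i=[S_j,S_k].
\end{equation}
This is the gradient flow of $\phi(S)=\langle S_1,[S_2,S_3]\rangle$. The class
of the solution in $N_\ell$ is determined by $S$ and the end values $u_0=u(0)$
and $u_1=u(\ell)$. So $N_\ell$ is the manifold of triples $(u_0,u_1,S)$ modulo
the action
\begin{equation}\label{diag}
(u_0,u_1,S)\mapsto(u_0k^{-1},u_1k^{-1},\Ad(k)S),\qquad k\in K;
\end{equation}
see \cite{DS}. The groups at the vertices act on $u_0$ and $u_1$ from the
left, and the boundary values in \eqref{Kirchhoff} are $\Ad(u_0)S(0)$ and
$\Ad(u_1)S(\ell)$. For a $\kf^3$-valued function $x$ on a manifold we write
$\varpi_i(x)$ for the closed two-form $\langle dx_j\wedge dx_k\rangle$.

\begin{lemma}\label{formula}
The K\"ahler forms of $N_\ell$ pull back to
\begin{equation}\label{omega}
\omega_i=\int_0^\ell\varpi_i(S(t))\,dt
+d\langle S_i(0),u_0^{-1}du_0\rangle-d\langle S_i(\ell),u_1^{-1}du_1\rangle .
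\end{equation}
\end{lemma}

\begin{proof}
For a path $\xi$ in $\kf$ let $X_\xi=(-\dot\xi,[\xi,S])$ be the infinitesimal
gauge transformation at $(0,S)$. If $Y$ solves the linearisation of
\eqref{Nahm}, integration by parts gives
$\omega_i(X_\xi,Y)=\langle\xi,Y_i\rangle|_0^\ell$.

Take a family of solutions $u.(0,S)$ and put $\theta=u^{-1}du$, where $d$
differentiates in the parameters. A vector $v$ in the parameter space gives
the variation $\Ad(u)\big((0,dS(v))+X_{\theta(v)}\big)$, and both summands
solve the linearised equations. Hence
\[
\omega_i(v,w)=\int_0^\ell\varpi_i(S)(v,w)\,dt
+\Big[\langle\theta(v),dS_i(w)\rangle-\langle\theta(w),dS_i(v)\rangle
+\langle[\theta(v),\theta(w)],S_i\rangle\Big]_0^\ell .
\]
By the Maurer--Cartan equation the expression in brackets is
$-d\langle S_i,\theta\rangle(v,w)$.
\end{proof}

Normalising $u_0=1$, we have coordinates $u=u_1\in K$ and $x=S(0)\in\kf^3$ on
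$N_\ell$. The only condition is that $(\ell,x)$ lie in the open set
$\mathcal D\subset\R\times\kf^3$ on which the flow of \eqref{reduced} is
defined. This flow is real-analytic on $\mathcal D$. Therefore
\eqref{Kirchhoff}, \eqref{omega} and the formula for $\Psi_\ell$ make sense,
and are real-analytic, for arbitrary real lengths.

Let us call $E'\subset E$ \emph{spanning} if each interior vertex is joined to
the boundary by a path in $E'$. In this case we choose for each $v\in V$ an
edge $e(v)\in E'$ which begins a shortest such path.

\begin{lemma}\label{tree}
If $E'$ is spanning then, for any real lengths, $\mu$ is a submersion as a
function of the variables $x_{e(v)}$ alone. Moreover there is a unique element
of $K^V$ which makes all the $u_{e(v)}$ equal to $1$.
\end{lemma}

\begin{proof}
The variable $x_{e(v)}$ enters $\mu_v$ through a local diffeomorphism of
$\kf^3$. It enters no other component except that of the other end of $e(v)$,
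which is closer to the boundary. So the derivative is block triangular with
invertible diagonal blocks. The equation $u_{e(v)}=1$ similarly determines the
group element at $v$ from the one at the other end.
\end{proof}

The same argument for $G^V$ gives a global holomorphic section of the quotient
map defining $\M_\C$.

\section{Collapsing an Edge}

\subsection{Forests}
Let $\Lambda\subset[0,\infty)^E$ be the set of those $\ell$ for which
$E_0=\{e\mid\ell_e=0\}$ is a forest of internal edges. The complex moduli
space of the contracted graph $\Gamma/E_0$ is canonically $\M_\C$. Indeed we
can use $G^V$ to arrange that $g_e=1$ for $e\in E_0$. The Kirchhoff conditions
at the vertices of a tree in $E_0$ are then solvable for the $\beta_e$ on that
tree exactly when their sum vanishes, and the solution is unique.

For $\ell\in\Lambda$ we may therefore define $g_\ell$ to be the metric on
$\M_\C$ which Theorem \ref{known} assigns to $\Gamma/E_0$ with its remaining
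lengths.

\begin{theorem}\label{short}
The metric $g_\ell$ and its three K\"ahler forms are real-analytic on
$\Lambda\times\M_\C$. In particular, when the length $\ell_e$ of an internal
edge with distinct ends tends to zero, $g_\ell$ converges to the metric of
$\Gamma/e$, with error $O(\ell_e)$ in $C^n$ on compact sets for every $n$.
\end{theorem}

\begin{proof}
Let $\mathcal Z$ be the set of $(\ell,(u_e,x_e)_{e\in E})$ with $\ell\in\R^E$,
$(\ell_e,x_e)\in\mathcal D$ and $\mu=0$. By Lemma \ref{tree} it is a
real-analytic manifold which submerses to $\R^E$. The same is true of
$\mathcal Z/K^V$, which we identify with the slice $u_{e(v)}=1$. Summing
\eqref{omega} over the edges gives three real-analytic two-forms along the
fibres of $\mathcal Z$. They are basic for $K^V$ when all lengths are
positive, and hence by continuity over all of $\Lambda$.

Fix $\ell\in\Lambda$. In the fibre of $\mathcal Z/K^V$ over $\ell$ we may
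arrange that $u_e=1$ for $e\in E_0$ and eliminate the corresponding $x_e$,
just as in the complex case. This identifies the fibre with the moduli space
of $\Gamma/E_0$. An edge with $\ell_e=0$ and $u_e\equiv1$ contributes nothing
to \eqref{omega}, and has $g_e=1$. So on this fibre our two-forms are the
K\"ahler forms of $\Gamma/E_0$, and $\Psi_\ell$ is the map which Theorem
\ref{known} gives for $\Gamma/E_0$.

It follows that the real-analytic map
$(\ell,\Psi_\ell):\mathcal Z/K^V\to\R^E\times\M_\C$ restricts to a
diffeomorphism on each fibre over $\Lambda$. By the inverse function theorem
its inverse on $\Lambda\times\M_\C$ extends real-analytically near every
point. The transported K\"ahler forms are therefore real-analytic. Since
$\omega_2$ is nondegenerate over $\Lambda$, the metric is real-analytic by
\eqref{recover}.
\end{proof}

\subsection{Loops}
Deleting a loop lowers the dimension of the moduli space, so Theorem
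\ref{short} cannot extend to loops as it stands. Near trivial holonomy the
correct statement is the following.

\begin{proposition}\label{loop}
Let $e$ be a loop at $v$, and fix the other lengths. Put
\[
\M'=\Big((\kf\otimes\HH)\times\prod_{e'\ne e}N_{\ell_{e'}}\Big)\hkq K^V,
\]
where the group at $v$ acts on $\kf\otimes\HH$ by the adjoint action. For each
relatively compact open $U\subset\M'$ and small $\ell_e$ there are open
embeddings $U\to\M_\ell$ under which $g_\ell$ pulls back to the metric of
$\M'$, up to an error $O(\sqrt{\ell_e})$ in every $C^n$.
\end{proposition}

\begin{proof}
Write $\ell_e=\epsilon^2$, $u_e=\exp(-\epsilon y_0)$ and
$S^e(\epsilon^2s)=\epsilon^{-1}Y(s)$. Then $Y'=\epsilon Q(Y)$, so
$Y(s)=y+\epsilon sQ(y)+O(\epsilon^2)$ with $y=Y(0)$. The contributions of $e$
to \eqref{Kirchhoff} and \eqref{omega} are real-analytic in
$(\epsilon,y_0,y)$ across $\epsilon=0$, where they equal
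\[
[y_j,y_k]-[y_0,y_i]\qquad\text{and}\qquad
\langle dy_i\wedge dy_0\rangle+\langle dy_j\wedge dy_k\rangle .
\]
These are the moment map and the K\"ahler forms of $\kf\otimes\HH$. As
$E\setminus\{e\}$ is spanning, Lemma \ref{tree} shows that the quotients fit
into a submersion to the $\epsilon$-line with central fibre $\M'$. We
trivialise it near $\overline U$ and apply \eqref{recover}.
\end{proof}

\section{The K\"ahler Potential on a Long Edge}

\subsection{The Variational Problem}
Give $G/K$ the invariant metric for which $s\mapsto\exp(is\xi)K$ has speed
$|\xi|$. It is complete, simply connected and of non-positive curvature. Let
$o$ be the identity coset, and let $d(g)$ be the distance from $o$ to $go$.
For $h=aK$ put $|\beta|_h=|\Ad(a^{-1})\beta|$. Along a geodesic, $|\beta|_h^2$
is a sum of exponentials with non-negative coefficients, so it is a convex
function of $h$. We define
\[
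f_\ell(g,\beta)=\inf\Big\{\int_0^\ell\big(|\dot h|^2+\tfrac12|\beta|_h^2\big)dt
\ \Big|\ h(0)=o,\ h(\ell)=g^{-1}o\Big\}.
\]
The next lemma is essentially known \cite{Do,DS,Mai}. We include the proof in
order to fix the constants.

\begin{lemma}\label{potential}
The function
$F_\ell=\sum_e\int\big(|T_1|^2+\frac12|T_2|^2+\frac12|T_3|^2\big)dt$ on
$\M_\ell$ satisfies $\omega_1=i\partial\bar\partial F_\ell$. Its value at a
point of $\M_\C$ is the minimum of $\sum_ef_{\ell_e}(g_e,\beta_e)$ over all
representatives of that point.
\end{lemma}

\begin{proof}
A solution on an edge gives the path $h=aK$, with $|\dot h|=|T_1|$ and
$|\beta_e|_{h(t)}=|\beta(t)|$. So $F_\ell$ is the total action of these paths.
Replacing $a$ by $a\exp(is\xi)$ moves the Nahm data in the direction
$-I_1X_\xi$, where $X_\xi$ is the infinitesimal gauge transformation. The
derivative of the action in $s$ is
\begin{equation}\label{variation}
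2\int_0^{\ell_e}\langle\xi,\dot T_1+[T_0,T_1]-[T_2,T_3]\rangle\,dt
-2\langle\xi,T_1\rangle\big|_0^{\ell_e}.
\end{equation}
If $\xi$ is continuous on $\Gamma$ and zero on the boundary, the sum of these
terms vanishes by \eqref{Nahm} and \eqref{Kirchhoff}.

On the space of Nahm data the gauge-invariant form
$\vartheta=-\frac12dF_\ell\circ I_1$ satisfies $d\vartheta=\omega_1$. We have
just seen that it annihilates the gauge directions at a solution, so it
descends to $\M_\ell$. Horizontal spaces are preserved by $I_1$, so the
descended form is again $-\frac12dF_\ell\circ I_1$. This proves the first
claim.

Changing the representative by $(k_v)\in G^V$ amounts to minimising over paths
from $h_{e_-}$ to $g_e^{-1}h_{e_+}$, where $h_v=k_v^{-1}o$. The collections of
paths which arise for some choice of the $h_v$ form a set closed under
pointwise geodesic homotopies, and the action is convex along such homotopies.
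By \eqref{variation} our solution is a critical point, and so a minimum.
\end{proof}

Let $r(\beta)$ be the norm of an element of $\tf\otimes\C$ conjugate to the
semisimple part of $\beta$. This is a continuous $G$-invariant function on
$\gf$. We put
\[
V_\beta(h)=\tfrac12\big(|\beta|_h^2-r(\beta)^2\big),
\]
and from now on the \emph{action} of a path means
$\int(|\dot h|^2+V_\beta(h))\,dt$.

\begin{definition}
Let $P_L(\beta)$ be the infimum of the action over all paths $h:[0,L]\to G/K$
with $h(0)=o$, the other end being free. Let $P(\beta)$ be the same infimum
over paths on $[0,\infty)$.
\end{definition}

If the paths start at $g^{-1}o$ instead, translation by $g$ shows that the
infima are $P_L(\Ad(g)\beta)$ and $P(\Ad(g)\beta)$.

\subsection{Paths with a Free End}
Let $\rho^\vee\in i\tf$ be half the sum of the positive coroots, and put
$\varrho=|\rho^\vee|$.

\begin{lemma}\label{Busemann}
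We have $V_\beta\ge0$ and $P(\beta)\le2\varrho\,V_\beta(o)^{1/2}$. Moreover
there is a smooth convex function $B$ on $G/K$ with $|\grad B|=\varrho$ and
$\langle\grad B,\grad V_\beta\rangle\ge2V_\beta$.
\end{lemma}

\begin{proof}
After conjugating by $K$ we may suppose that $\beta$ lies in the standard
Borel subalgebra, with nilradical $\mathfrak n$. Write $h=n\exp(Y)K$ with
$n\in\exp\mathfrak n$ and $Y\in i\tf$. If $\nu$ is the $\mathfrak n$-component
of $\Ad(n^{-1})\beta$, then
\[
V_\beta(h)=\tfrac12|\Ad(e^{-Y})\nu|^2 .
\]
Let $B(h)=-\langle\rho^\vee,Y\rangle$. This is $\varrho$ times the Busemann
function of the ray $\exp(s\rho^\vee)o$, so it is convex with gradient of norm
$\varrho$. The flow of $-\grad B$ adds $s\rho^\vee$ to $Y$. Every positive
root takes a value at least $1$ on $\rho^\vee$, so $V_\beta$ decays at least
as fast as $e^{-2s}$ along this flow. This gives the last inequality.

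If $V_\beta(o)=0$ then $P(\beta)=0$. Otherwise take the path
$\exp(s(t)\rho^\vee)o$, where $s(0)=0$ and
$\varrho\dot s=V_\beta(o)^{1/2}e^{-s}$. Its action is at most
$2\varrho V_\beta(o)^{1/2}\int_0^\infty e^{-s}ds$.
\end{proof}

By the direct method $P_L(\beta)$ is attained by a smooth path, which
satisfies
\begin{equation}\label{EL}
2\nabla_t\dot h=\grad V_\beta,\qquad\dot h(L)=0 .
\end{equation}
The point of the next lemma is that its bounds do not depend on $\beta$.

\begin{lemma}\label{Riccati}
Any solution of \eqref{EL} on $[0,L]$ has
$V_\beta(h(L))\le\pi^2\varrho^2/4L^2$. Consequently
\[
0\le P(\beta)-P_L(\beta)\le\frac{\pi^2\varrho^2}{4L}.
\]
\end{lemma}

\begin{proof}
Let $v=V_\beta(h(L))$, which we may assume positive. Conservation of energy
gives $V_\beta(h)=v+|\dot h|^2$. Put $y=\frac{d}{dt}B(h)$, so that
$|y|\le\varrho|\dot h|$. By Lemma \ref{Busemann},
\[
\dot y\ \ge\ \tfrac12\langle\grad B,\grad V_\beta\rangle\ \ge\ V_\beta(h)
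\ \ge\ v+\varrho^{-2}y^2 .
\]
Thus $\arctan(y/\varrho\sqrt v)$ has derivative at least $\sqrt v/\varrho$. It
exceeds $-\pi/2$ at $0$ and vanishes at $L$, so $L\sqrt v/\varrho\le\pi/2$.

Clearly $P_L\le P$. Letting a minimiser rest at its endpoint shows that
\[
P_{L'}\le P_L+(L'-L)\frac{\pi^2\varrho^2}{4L^2}\qquad(L'>L).
\]
Applying this to finer and finer subdivisions of $[L,L']$ gives
$P_{L'}\le P_L+\pi^2\varrho^2/4L$. On the other hand we can prolong a
minimiser on $[0,L']$ to the half-line using Lemma \ref{Busemann}, which gives
$P\le P_{L'}+\pi\varrho^2/L'$. Now let $L'\to\infty$.
\end{proof}

\begin{theorem}\label{global}
For all $(g,\beta)\in G\times\gf$ and all $\ell>0$,
\[
-\frac{\pi^2\varrho^2}{\ell}\ \le\
f_\ell(g,\beta)-\frac\ell2\,r(\beta)^2-P(\beta)-P(\Ad(g)\beta)\ \le\
\frac{\pi^2\varrho^2+3d(g)^2}{\ell}.
\]
\end{theorem}

\begin{proof}
The difference $f_\ell-\frac\ell2r^2$ is the least action of a path from $o$
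to $g^{-1}o$ in time $\ell$. Cutting such a path at its midpoint bounds the
action below by $P_{\ell/2}(\beta)+P_{\ell/2}(\Ad(g)\beta)$. The lower bound
now follows from Lemma \ref{Riccati}.

For the upper bound put $L=\ell/3$. Let $h_0$ and $h_1$ be minimisers on
$[0,L]$ with a free end, starting at $o$ and at $g^{-1}o$ respectively. The
squared distance $D$ is a smooth convex function on $G/K\times G/K$. So
\eqref{EL} and the convexity of $V_\beta$ give
\[
\frac{d^2}{dt^2}D(h_0,h_1)\ \ge\
\tfrac12\,dD\big(\grad V_\beta(h_0),\grad V_\beta(h_1)\big)\ \ge\ 0 .
\]
The first derivative vanishes at $L$, so $D(h_0,h_1)$ is non-increasing. Hence
$h_0(L)$ and $h_1(L)$ are at distance at most $d(g)$.

Join these points by a geodesic traversed in time $L$. By Lemma \ref{Riccati}
and convexity, $V_\beta\le\pi^2\varrho^2/4L^2$ along it, so its action is at
most $d(g)^2/L+\pi^2\varrho^2/4L$. Following $h_0$, then this geodesic, then
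$h_1$ backwards, and using $P_L\le P$, we obtain the upper bound.
\end{proof}

The function $P$ can be computed from solutions on the half-line.

\begin{lemma}\label{halfline}
Let $S$ solve \eqref{reduced} on $[0,\infty)$ and let $\beta=S_2(0)+iS_3(0)$.
If the integral
\[
\int_0^\infty\Big(|S_1|^2+\tfrac12\big(|S_2|^2+|S_3|^2-r(\beta)^2\big)\Big)dt
\]
is finite, then it equals $P(\beta)$.
\end{lemma}

\begin{proof}
The integral is the action of the path $h$ associated with $S$. Let $h'$ be
another path from $o$ with finite action. By convexity and \eqref{variation},
the action of $h'$ on $[0,L]$ is at least that of $h$ minus
$2|\dot h(L)|\operatorname{dist}(h(L),h'(L))$. This distance is $O(\sqrt L)$
by the Cauchy--Schwarz inequality, while $\liminf\sqrt L\,|\dot h(L)|=0$
because $|\dot h|^2$ is integrable.
\end{proof}

\begin{remark}
The metrics of Kronheimer, Biquard and Kovalev on adjoint orbits
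\cite{Kr90a,Kr90b,Biq,Ko} are built from solutions on the half-line. Those
with $S_1(\infty)=0$ have $S_1=O(1/t)$, and the integrand above is then
$2|S_1|^2$ by conservation of energy. So on each orbit $P$ is the half-line
counterpart of the potential in Lemma \ref{potential}.
\end{remark}

\subsection{The Limit on $\M_\C$}
Let $E_\infty\subset E$ be any set of edges, and fix the lengths of the
others. The functions $r_e=r(\beta_e)$ are well defined on $\M_\C$. For a
representative $p=(g_e,\beta_e)$ put
\[
\mathcal F(p)=\sum_{e\notin E_\infty}f_{\ell_e}(g_e,\beta_e)
+\sum_{e\in E_\infty}\big(P(\beta_e)+P(\Ad(g_e)\beta_e)\big),
\]
and define $F_\infty:\M_\C\to[0,\infty)$ as the infimum of $\mathcal F$ over
all representatives. In other words, each edge of $E_\infty$ is replaced by
two half-lines.

\begin{theorem}\label{currents}
Let the lengths of the edges in $E_\infty$ tend to infinity, at arbitrary
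relative rates. Then $F_\ell-\frac12\sum_{E_\infty}\ell_er_e^2$ converges to
$F_\infty$ pointwise and in $L^1_{\rm loc}$, and therefore
\[
(\Psi_\ell)_*\omega_1-\frac i2\sum_{e\in E_\infty}\ell_e\,\partial\bar\partial r_e^2
\ \longrightarrow\ i\partial\bar\partial F_\infty
\]
as currents on $\M_\C$. If $E\setminus E_\infty$ is spanning, the potentials
converge uniformly on compact sets, with error $O(\sum_{E_\infty}\ell_e^{-1})$.
\end{theorem}

\begin{proof}
By Lemma \ref{potential} and Theorem \ref{global}, for every representative
$p$ of a given point we have
\begin{equation}\label{sandwich}
F_\infty-\sum_{E_\infty}\frac{\pi^2\varrho^2}{\ell_e}\ \le\
F_\ell-\frac12\sum_{E_\infty}\ell_er_e^2\ \le\
\mathcal F(p)+\sum_{E_\infty}\frac{\pi^2\varrho^2+3d(g_e)^2}{\ell_e}.
\end{equation}
This gives pointwise convergence. The function $\mathcal F$ is locally bounded
by Lemma \ref{Busemann}. Taking $p$ in the section mentioned after Lemma
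\ref{tree}, we see that the middle term is bounded on compact sets, uniformly
in $\ell$. So dominated convergence applies.

Suppose now that $E\setminus E_\infty$ is spanning, and let $p$ range over a
compact part of this section. In computing $F_\infty$ we need only consider
those $k\in G^V$ with $\mathcal F(k.p)\le\mathcal F(p)$. Since
$f_\ell(g,\beta)\ge d(g)^2/\ell$, the elements $k_{e_+}g_ek_{e_-}^{-1}$ are
then bounded for $e\notin E_\infty$. Working inwards from the boundary, we
find that $k$ is bounded. So the terms $d(g_e)$ in \eqref{sandwich} are
bounded for all the relevant representatives, and the last claim follows.
\end{proof}

\section{Long Edges and Hyperk\"ahler Implosion}

In this section we fix an edge $e$ such that $E\setminus\{e\}$ is spanning.
Its length will be called $\ell$, and the other lengths are fixed.

\subsection{Solutions near a Regular Triple}
For $\tau\in\tf^3$ let $\lambda(\tau)$ be the minimum over all roots $\alpha$
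of $|\alpha(\tau)|=(\sum_i|\alpha(\tau_i)|^2)^{1/2}$. We say $\tau$ is
\emph{regular} if $\lambda(\tau)>0$. The conjugates of regular triples form a
submanifold $\mathcal C\cong K\times_{N(\TT)}\tf^3_{\rm reg}$ of $\kf^3$ on
which $Q$ vanishes, and we extend $\lambda$ to it by invariance.

The derivative $A_c=dQ_c$ is the Hessian of $\phi$, so it is symmetric. At
$c=\tau$ it vanishes on $\tf^3$. On the triples in a root plane, identified
with $\C^3$, it is the cross product with the imaginary vector $\alpha(\tau)$,
and has eigenvalues $0,\pm|\alpha(\tau)|$. Thus $\ker A_c=T_c\mathcal C$ for
$c\in\mathcal C$, and the other eigenvalues have modulus at least
$\lambda(c)$. Let $\Pi_-,\Pi_0,\Pi_+$ be the spectral projections onto the
negative, zero and positive parts. For $S=c+z$, equation \eqref{reduced}
becomes
\begin{equation}\label{z}
\dot z=A_cz+Q(z).
\end{equation}

Fix a relatively compact $K$-invariant open set
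$\mathcal C'\subset\mathcal C$ and numbers
$0<\eta<\eta'<\inf_{\mathcal C'}\lambda$. On $[0,L]$ we use the weight
$w(t)=e^{-\eta t}+e^{-\eta(L-t)}$.

\begin{lemma}\label{BVP}
There are $\delta_0>\delta>0$ such that the following holds for all
$c\in\mathcal C'$, $L\ge1$, $a\in\operatorname{im}\Pi_-$ and
$b\in\operatorname{im}\Pi_+$ with $|a|,|b|<\delta$.
\begin{enumerate}
\item Equation \eqref{z} has unique solutions $z^+$ on $[0,\infty)$ and $z^-$
on $(-\infty,0]$ with $\Pi_-z^+(0)=a$, $\Pi_+z^-(0)=b$ and
$|z^\pm|\le\delta_0e^{-\eta|t|}$. They satisfy this bound with $\delta_0/2$ in
place of $\delta_0$.
\item It has a unique solution $z$ on $[0,L]$ with $\Pi_-z(0)=a$,
$\Pi_+z(L)=b$, $\Pi_0z(L/2)=0$ and $|z|\le\delta_0w$.
\item These solutions are real-analytic in $(c,a,b)$, and the estimates
\[
z^\pm(t)=O(e^{-\eta|t|}),\qquad z(t)-z^+(t)-z^-(t-L)=O(Le^{-\eta L})
\]
hold uniformly in $t$ and $L$, together with all derivatives in $(c,a,b)$.
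\end{enumerate}
\end{lemma}

\begin{proof}
The problem in (2) is equivalent to
$z=e^{tA_c}a+e^{(t-L)A_c}b+JQ(z)$, where
\[
(Jq)(t)=\int_0^te^{(t-s)A_c}\Pi_-q\,ds-\int_t^Le^{(t-s)A_c}\Pi_+q\,ds
+\int_{L/2}^t\Pi_0q\,ds .
\]
If $|q|\le w^2$ then $|Jq|\le Cw$, with $C$ independent of $L$. For the first
two integrals this follows from $w\le2$ and $w(s)\le e^{\eta|t-s|}w(t)$, since
their kernels are $O(e^{-\eta'|t-s|})$. For the third it follows by
integrating $w^2$. As $Q$ is quadratic, we obtain a contraction of the ball
$|z|\le\delta_0w$ into the ball of half the radius, on choosing first
$\delta_0$ and then $\delta$ small. This proves (2). Part (1) is proved in the
same way from the equation
\begin{equation}\label{stable}
z^+(t)=e^{tA_c}a+\int_0^te^{(t-s)A_c}\Pi_-Q(z^+)\,ds
-\int_t^\infty e^{(t-s)A_c}(\Pi_0+\Pi_+)Q(z^+)\,ds
\end{equation}
and its mirror image.

The sum $\hat z(t)=z^+(t)+z^-(t-L)$ solves \eqref{z} up to a cross term of
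size $O(e^{-\eta L})$. It satisfies the conditions at $0$ and $L$ up to the
same error. By \eqref{stable},
\[
\Pi_0z^+(L/2)=-\int_{L/2}^\infty\Pi_0Q(z^+)\,ds=O(e^{-\eta L}),
\]
and similarly for $z^-$. Therefore
$z-\hat z=J\big(Q(z)-Q(\hat z)\big)+O(Le^{-\eta L})$. Now
$|Q(z)-Q(\hat z)|\le C\delta_0w\sup|z-\hat z|$, the kernel of $J$ is bounded,
and $\int w\le2/\eta$. For small $\delta_0$ the first term can thus be
absorbed, which gives the undifferentiated estimate in (3).

Finally, complexify local analytic coordinates on the space of $(c,a,b)$. The
identities $Q(c)=0$ and $A_c\Pi_0=0$ persist by analytic continuation, and the
bounds on the kernels persist on a small complex neighbourhood independent of
$L$. The whole argument applies on this neighbourhood, and the fixed points
are holomorphic there. The estimates for the derivatives follow from Cauchy's
inequalities.
\end{proof}

We shall also need to know that any solution which stays near $\mathcal C$ has
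this shape.

\begin{lemma}\label{decay}
There are a neighbourhood $\mathcal U$ of $\overline{\mathcal C'}$ in $\kf^3$
and a constant $C$ such that every solution $S:[t_1,t_2]\to\mathcal U$ of
\eqref{reduced} satisfies
\[
|S(t)-c|\le C\big(e^{-\eta'(t-t_1)}+e^{-\eta'(t_2-t)}\big),
\]
where $c$ is the point of $\mathcal C$ nearest to $S(\frac{t_1+t_2}2)$.
\end{lemma}

\begin{proof}
Put $Q=Q(S)$ and $f=|Q|^2$. Since $A_S=dQ_S$ is symmetric and linear in $S$,
\[
\ddot f=4|A_SQ|^2+2\langle A_QQ,Q\rangle .
\]
At a given time write $S=c'+z$, where $c'$ is the nearest point of
$\mathcal C$. Then $z\perp\ker A_{c'}$ and $Q=A_{c'}z+O(|z|^2)$. So $|Q|$ is
comparable to $|z|$, and $|A_SQ|\ge(\lambda(c')-C|z|)|Q|$. For small
$\mathcal U$ we conclude that $\ddot f\ge4\eta'^2f$. By the maximum principle
$|\dot S|=\sqrt f$ obeys a bound of the stated form. It remains to integrate
from the midpoint, where $|S-c|\le C\sqrt f$.
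\end{proof}

\subsection{The Model Space}
Let $\mathcal B$ be the set of pairs $(S^+,S^-)$ of solutions of
\eqref{reduced}, on $[0,\infty)$ and on $(-\infty,0]$ respectively, which
converge exponentially to a common limit $c\in\mathcal C$. For $t_0\ge0$ let
$\mathcal B(t_0)$ consist of the pairs such that
$S^\pm(\pm t_0+\cdot)=c+z^\pm$, with $z^\pm$ as in Lemma \ref{BVP}. It is
parametrised by the open set of those $(c,a,b)$ for which the solutions extend
to $t=0$.

Equation \eqref{stable} improves any decay rate $\kappa>0$ to
$\min(2\kappa,\eta')$. So every pair with $c\in\mathcal C'$ lies in
$\mathcal B(t_0)$ for all large $t_0$. These are the usual stable and unstable
manifold charts. They make $\mathcal B$ a real-analytic manifold of dimension
$3\dim K$, with a submersion $c:\mathcal B\to\mathcal C$. Each compact subset
of $c^{-1}(\mathcal C')$ lies in a single $\mathcal B(t_0)$.

\begin{definition}
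Let $N_\infty=(K\times K\times\mathcal B)/K$, with the action \eqref{diag} and
with boundary values $\Ad(u_0)S^+(0)$ and $\Ad(u_1)S^-(0)$. On
$K\times K\times\mathcal B$ we define the closed two-forms
\begin{align*}
\omega_i^{(\ell)}=\ell\,\varpi_i(c)
&+\int_0^\infty\big(\varpi_i(S^+)-\varpi_i(c)\big)dt
+d\langle S_i^+(0),u_0^{-1}du_0\rangle\\
&+\int_{-\infty}^0\big(\varpi_i(S^-)-\varpi_i(c)\big)dt
-d\langle S_i^-(0),u_1^{-1}du_1\rangle .
\end{align*}
\end{definition}

\begin{remark}\label{implosion}
Conjugating $c$ to a triple $\tau\in\tf^3$, we can write
$N_\infty=(K\times K\times\mathcal B_\tf)/N(\TT)$, where
$\mathcal B_\tf=c^{-1}(\tf^3)$. The pairs $(u_0,S^+)$ with limit in
$\tf^3_{\rm reg}$ form the top stratum $\mathcal Q$ of the Nahm implosion of
\cite{DKR}, and so do the pairs $(u_1,S^-)$ after reversing the signs of $t$
and $S^-$. Write $\mathcal Q(b)$ for this space with Bielawski's pairing
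\[
b\,|X(\infty)|^2+\int_0^\infty\big(|X(t)|^2-|X(\infty)|^2\big)dt .
\]
The moment map for $\TT$ is the limit at infinity, so our definition says that
\[
(N_\infty,\omega_i^{(\ell)})=\big(\mathcal Q(b_0)\times\mathcal Q(b_1)\big)\hkq N(\TT),
\qquad b_0+b_1=\ell .
\]
We shall not assume that these pairings are definite.
\end{remark}

\begin{proposition}\label{glue}
Let $\Omega\subset N_\infty$ be a $K\times K$-invariant open set whose closure
is compact and lies over $\mathcal C'$. For large $\ell$ there is an injective
$K\times K$-equivariant smooth map $\gamma_\ell:\Omega\to N_\ell$ such that,
in every $C^n$, it changes the boundary values by $O(\ell e^{-\eta\ell})$ and
\[
\gamma_\ell^*\omega_i=\omega_i^{(\ell)}+O(\ell^2e^{-\eta\ell}).
\]
\end{proposition}

\begin{proof}
Choose $t_0$ so that $\overline\Omega$ lies in the chart $\mathcal B(t_0)$,
and put $L=\ell-2t_0$. Let $S$ be the solution which equals $c+z(t-t_0)$ on
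$[t_0,\ell-t_0]$. By Lemma \ref{BVP}(3) and smooth dependence on initial
conditions over the fixed time $t_0$, it extends to $[0,\ell]$ when $\ell$ is
large, and
\[
S(t)=c+\big(S^+(t)-c\big)+\big(S^-(t-\ell)-c\big)+O(\ell e^{-\eta\ell})
\]
with all derivatives in the parameters. We set
$\gamma_\ell(u_0,u_1,S^+,S^-)=(u_0,u_1,S)$. By uniqueness this commutes with
\eqref{diag}, and it clearly commutes with $K\times K$. It is injective
because $c$ is the point of $\mathcal C$ nearest to $S(\ell/2)$, and $a,b$ can
then be read off from $S$.

The claim about boundary values is now immediate. Substitute the expansion of
$S$ into \eqref{omega}. The cross terms between the two brackets are
$O(e^{-\eta\ell})$ at each time, and extending the remaining integrals to the
half-lines costs $O(e^{-\eta\ell})$. This gives the estimate for the forms.
\end{proof}

The forms $\omega_i^{(\ell)}$ are affine in $\ell$, and an exponentially small
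affine function is zero. So two properties of the $\omega_i$ pass exactly to
the $\omega_i^{(\ell)}$: they are basic for the action \eqref{diag}, and the
boundary values, with the signs in \eqref{Kirchhoff}, are moment maps for
$K\times K$.

Let $\mu_\infty$ be the map \eqref{Kirchhoff} on
$N_\infty\times\prod_{e'\ne e}N_{\ell_{e'}}$. By Lemma \ref{tree}, applied to
$E\setminus\{e\}$, it is a submersion and $K^V$ acts freely. We obtain a
manifold
\[
\M_\infty=\mu_\infty^{-1}(0)/K^V
\]
of the same dimension as $\M_\ell$. After adding the K\"ahler forms of the
other edges, our forms descend to $\M_\infty$, and we still call them
$\omega_i^{(\ell)}$.

Dividing by $\TT$ rather than $N(\TT)$ in Remark \ref{implosion} gives a
finite cover $\hat\M_\infty$. By Lemma \ref{tree} again, the limit
$\tau:\hat\M_\infty\to\tf^3_{\rm reg}$ is a submersion, and $\TT$ acts freely
on $\hat\M_\infty$ by
\[
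(u_0,u_1,S^+,S^-)\mapsto(u_0,u_1k^{-1},S^+,\Ad(k)S^-).
\]

For fixed regular $\tau$, the pairs $(u_0,S^+)$ modulo $\TT$ form Kronheimer's
space $\mathcal O_\tau$. With its $L^2$ metric this is a complete
hyperk\"ahler manifold \cite{Kr90a,Biq,Ko}, and it is the adjoint orbit of
$\tau_2+i\tau_3$ when that element is regular. Its K\"ahler forms are given by
the calculation of Lemma \ref{formula}, with $u=1$ near infinity. The pairs
$(u_1,S^-)$ similarly give $\mathcal O_{-\tau}$. Hence on a level set of
$\tau$ the forms $\omega_i^{(\ell)}$ are pulled back from the quotient by
$\TT$, which is
\[
\mathcal R_\tau=\Big(\mathcal O_\tau\times\mathcal O_{-\tau}\times
\prod_{e'\ne e}N_{\ell_{e'}}\Big)\hkq K^V .
\]
The spaces $N_{\ell_{e'}}$ are also complete \cite{Kr88,DS} and the action is
free, so $\mathcal R_\tau$ is a complete hyperk\"ahler manifold.

Choose a smooth splitting $T\hat\M_\infty=\tf\oplus\mathcal H\oplus\tf^3$ in
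which $\tf$ is tangent to the orbits, $\tf\oplus\mathcal H=\ker d\tau$, and
$d\tau$ is the identity on the last summand. We identify $\mathcal H$ with the
tangent space of $\mathcal R_\tau$.

\begin{lemma}\label{model}
Rescale vectors in the three summands by $\ell^{1/2}$, $1$ and $\ell^{-1/2}$
respectively. Then, uniformly on compact sets, the forms $\omega_i^{(\ell)}$
become the K\"ahler forms of the product
$(\tf\otimes\HH)\times\mathcal R_\tau$, up to an error $O(\ell^{-1/2})$. In
particular $g^{(\ell)}=\omega_1^{(\ell)}(\omega_2^{(\ell)})^{-1}\omega_3^{(\ell)}$
is defined for large $\ell$, and up to a relative error $O(\ell^{-1/2})$ it
equals
\[
\ell^{-1}|\xi|^2+g_{\mathcal R_\tau}+\ell\,|d\tau|^2\qquad(\xi\in\tf).
\]
\end{lemma}

\begin{proof}
For $\xi\in\tf$ we have
$\iota_\xi\varpi_i(S^-)=d\langle\xi,[S_j^-,S_k^-]\rangle=d\langle\xi,\dot S_i^-\rangle$,
which integrates to $d\langle\xi,S_i^-(0)-\tau_i\rangle$. By Cartan's formula
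the boundary term contributes $-d\langle\xi,S_i^-(0)\rangle$. Hence
\[
\iota_\xi\omega_i^{(\ell)}=-\langle\xi,d\tau_i\rangle,\qquad
\omega_i^{(\ell)}=\omega_i^{(0)}+\ell\,\langle d\tau_j\wedge d\tau_k\rangle .
\]
So the blocks $(\tf,\tf)$ and $(\tf,\mathcal H)$ vanish, while the blocks
$(\tf,\tf^3)$ and $(\mathcal H,\mathcal H)$ are unaffected by the rescaling.
After rescaling, the block $(\mathcal H,\tf^3)$ is $O(\ell^{-1/2})$, and the
block $(\tf^3,\tf^3)$ is $\langle d\tau_j\wedge d\tau_k\rangle+O(\ell^{-1})$.
The limit on $\tf\oplus\tf^3$ is
$\langle d\tau_i\wedge d\xi\rangle+\langle d\tau_j\wedge d\tau_k\rangle$,
which is the flat structure of \eqref{forms}. The last statement follows from
\eqref{recover}.
\end{proof}

\subsection{The Metric on a Long Edge}
Let $\ell$ run through a sequence tending to infinity. We say that points
$m_\ell\in\M_\ell$ \emph{converge} to $m\in\M_\infty$ if representatives can
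be chosen so that the data on the other edges and the framings $u_0,u_1$
converge, and the solutions $S_\ell$ on $e$ satisfy
\[
\sup_{t\in[0,\ell]}|S_\ell(t)-S^+(t)-S^-(t-\ell)+c|\to0 .
\]

\begin{theorem}\label{long}
Let $U\subset\M_\infty$ be open and relatively compact, and let
$0<\kappa<\inf_U\lambda$. For large $\ell$ the forms $\omega_i^{(\ell)}$
define a positive definite hyperk\"ahler metric $g^{(\ell)}$ on $U$, and there
are open embeddings $\Phi_\ell:U\to\M_\ell$ such that for every $n$
\[
\|\Phi_\ell^*g_\ell-g^{(\ell)}\|_{C^n(U)}\le C_ne^{-\kappa\ell}.
\]
The same estimate holds for the K\"ahler forms. Moreover, if
$m_\ell\in\M_\ell$ converges to $m\in U$, then for large $\ell$ we have
$m_\ell=\Phi_\ell(m_\ell')$ with $m_\ell'\to m$.
\end{theorem}

The norms are taken with respect to any fixed metric on $\M_\infty$.

\begin{proof}
Choose $\mathcal C'$ and $\kappa<\eta<\eta'$ so that $\overline U$ lies over
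$\mathcal C'$. Let $\tilde U\subset\mu_\infty^{-1}(0)$ be the preimage of $U$.
Take an invariant tubular neighbourhood of $\tilde U$, so small that
$\mu_\infty$ restricts to a diffeomorphism onto its image on each normal disc,
uniformly over $\tilde U$. Extend $\gamma_\ell$ by the identity on the other
edges. By Proposition \ref{glue},
$\mu\circ\gamma_\ell=\mu_\infty+O(\ell e^{-\eta\ell})$ in every $C^n$.

By the implicit function theorem, for large $\ell$ the map
$\mu\circ\gamma_\ell$ has exactly one zero in each normal disc. These zeros
form an equivariant section $\sigma_\ell$ of size $O(\ell e^{-\eta\ell})$ in
every $C^n$. The injective equivariant map $\gamma_\ell\circ\sigma_\ell$
descends to an injective map $\Phi_\ell:U\to\M_\ell$, and
\[
\Phi_\ell^*\omega_i=\omega_i^{(\ell)}+O(\ell^2e^{-\eta\ell}).
\]
By Lemma \ref{model} the forms $\omega_i^{(\ell)}$ and their inverses are
$O(\ell)$, and so all their derivatives grow at most polynomially. Hence
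$\Phi_\ell^*\omega_i$ is nondegenerate for large $\ell$, and $\Phi_\ell$ is an
open embedding. Formula \eqref{recover} now gives the estimate for the metric,
because powers of $\ell$ are absorbed by passing from $\eta$ to $\kappa$.

At a given point, the symmetry of $g^{(\ell)}$ and the quaternion relations
for the endomorphisms $(g^{(\ell)})^{-1}\omega_i^{(\ell)}$ express the
vanishing of certain rational functions of $\ell$. These functions are
exponentially small, since $g_\ell$ is hyperk\"ahler, so they vanish
identically. Positivity follows from Lemma \ref{model}. As the three forms are
closed, $g^{(\ell)}$ is hyperk\"ahler by \cite[Lemma 6.8]{Hi}.

Suppose finally that $m_\ell$ converges to $m\in U$. Let $c_\ell$ be the point
of $\mathcal C$ nearest to $S_\ell(\ell/2)$, so that $c_\ell\to c$. We claim
that $z_\ell=S_\ell(t_0+\cdot)-c_\ell$ satisfies $|z_\ell|\le\delta_0w$ on
$[0,\ell-2t_0]$ for large $\ell$. For some fixed $t_1$ the solution $S_\ell$
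lies in $\mathcal U$ on $[t_1,\ell-t_1]$. Since $\eta'>\eta$, Lemma
\ref{decay} proves the claim outside intervals of fixed length at the two
ends. On those intervals it follows from the convergence to $S^\pm$ and the
bound with $\delta_0/2$ in Lemma \ref{BVP}(1).

By the uniqueness in Lemma \ref{BVP}(2), $S_\ell$ is therefore glued from
parameters $(c_\ell,a_\ell,b_\ell)$, and these converge to the parameters of
$(S^+,S^-)$. So $m_\ell$ is represented by $\gamma_\ell(p_\ell)$, where
$p_\ell$ converges to a point of $\tilde U$ and
$\mu(\gamma_\ell(p_\ell))=0$. Thus $p_\ell$ lies on the section $\sigma_\ell$,
as required.
\end{proof}

\subsection{Regular Semisimple Higgs Fields}
It remains to show that Theorem \ref{long} applies at a fixed point of
$\M_\C$. This is where the estimate of \S4 is used.

\begin{proposition}\label{compact}
Let $q_\ell\to q$ in $\M_\C$, and suppose that at $q$ the Higgs field
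$\beta_e$ is conjugate to a regular element $\tau_2+i\tau_3$ of
$\tf\otimes\C$. Then a subsequence of $\Psi_\ell^{-1}(q_\ell)$ converges to a
point of $\M_\infty$ with limiting triple $\tau=(0,\tau_2,\tau_3)$.
\end{proposition}

\begin{proof}
By \eqref{sandwich}, $F_\ell-\frac\ell2r_e^2$ is bounded at $q_\ell$. So the
solutions on the other edges are bounded in $L^2$, and on $e$ the non-negative
function
\[
y=|S_1|^2+\tfrac12\big(|S_2|^2+|S_3|^2-r_e^2\big)
\]
has bounded integral. In particular $|S|^2$ has bounded integral over every
unit interval in $e$. Since $|\dot S|\le C|S|^2$, the solutions are uniformly
bounded on all edges. After passing to a subsequence, the data on the other
edges and the framings converge, and $S_\ell(t)$ and $S_\ell(\ell+t)$ converge
locally uniformly to solutions $S^+$ and $S^-$. The Kirchhoff conditions hold
in the limit.

Each $|S_i|^2$ has derivative $2\phi(S)$, so $\ddot y=4|Q(S)|^2\ge0$. A convex
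function is at least $y(t)$ on one of the intervals $[0,t]$ and $[t,\ell]$, so
\[
y(t)\le C/\min(t,\ell-t).
\]
Conjugating $S_2+iS_3$ into the Borel subalgebra by $K$, as in Lemma
\ref{Busemann}, we see that $S_\ell(t)$ is within $\sqrt{2y(t)}+o(1)$ of the
$K$-orbit of $\tau$. Choose $\mathcal C'$ to contain this orbit. Then Lemma
\ref{decay} applies on $[t_1,\ell-t_1]$ for some fixed $t_1$. After passing to
a further subsequence, the points $c_\ell$ which it provides converge to a
conjugate $c$ of $\tau$. Its estimate shows that $S^\pm$ tend exponentially to
$c$, and that the convergence is uniform in the required sense.
\end{proof}

\begin{corollary}\label{GH}
Let $q$ and $\tau$ be as in Proposition \ref{compact}. Every sequence
$\ell\to\infty$ has a subsequence along which $(\M_\C,g_\ell,q)$ converges in
the pointed Gromov--Hausdorff sense to the Riemannian product
$\tf^3\times\mathcal R_\tau$, with a suitable base point. The collapsing
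fibres are tori of dimension $\operatorname{rank}K$ and diameter
$O(\ell^{-1/2})$, and the curvature stays bounded on balls of fixed radius.
\end{corollary}

\begin{proof}
Pass to a subsequence along which $\Psi_\ell^{-1}(q)$ converges to $m$, and
lift $m$ to a point of $\hat\M_\infty$ over $\tau$. Fix $R>0$. The closed ball
of radius $R$ about its image in $\mathcal R_\tau$ is compact, so we can
trivialise the submersion $\hat\M_\infty/\TT\to\tf^3$ near this ball. The Weyl
group acts freely on regular triples. So the torus bundle over the product of
the ball with a small neighbourhood of $\tau$ embeds in $\M_\infty$, and we
apply Theorem \ref{long} to a set $U$ containing it.

The base points correspond to points $m_\ell'\to m$, with triples $\tau_\ell$
say. Replace the coordinate $\tau'$ on $\tf^3$ by
$\ell^{1/2}(\tau'-\tau_\ell)$. By Lemma \ref{model} and Theorem \ref{long},
$g_\ell$ is then $(1+o(1))$-bi-Lipschitz to a metric for which the projection
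to $\tf^3\times\mathcal R_\tau$ is a Riemannian submersion, with fibres of
diameter $O(\ell^{-1/2})$. As $R$ is arbitrary, this gives the convergence.

For the curvature, trivialise the torus bundle locally and rescale the fibre
coordinate as well. The coefficients of the $\omega_i^{(\ell)}$ do not depend
on that coordinate. So, if we use the coordinate splitting, the convergence in
Lemma \ref{model} holds with all derivatives. The errors in Theorem \ref{long}
remain exponentially small after the rescaling. Hence the local covers
converge smoothly to open subsets of $(\tf\otimes\HH)\times\mathcal R_\tau$.
\end{proof}

\section{The Case $K=SU(2)$}

We end by making the results of \S4 explicit in rank one. Take an orthonormal
basis of $\mathfrak{su}(2)$ with $[e_j,e_k]=e_i$, so that $\varrho=1$. For
$S_i=s_ie_i$ the reduced equation becomes $\dot s_i=s_js_k$.

The function $P$ is unchanged when $\beta$ is conjugated by $K$ or multiplied
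by a phase. So it is enough to consider $\beta=s_2e_2+is_3e_3$ with
$s_2\ge s_3>0$, for which $r^2=s_2^2-s_3^2$. For a suitable $t_0>0$ this is
the initial Higgs field of the solution
\[
s_2=r\coth r(t+t_0),\qquad s_3=-s_1=\frac r{\sinh r(t+t_0)},
\]
where both expressions are read as $1/(t+t_0)$ if $r=0$. The integrand in
Lemma \ref{halfline} is $2s_3^2=-2\dot s_2$, and we find
\[
P(\beta)=\sqrt{2\big(|\beta|^2+r(\beta)^2\big)}-2r(\beta).
\]
On a semisimple orbit this is the Eguchi--Hanson potential, and on the
nilpotent cone it is the flat potential of $\C^2/\pm1$. Theorem \ref{global}
thus gives an elementary approximation to Kronheimer's potential on the whole
of $T^*SL(2,\C)$.

To test the error terms, consider for $0<a<\pi/\ell$ the solution
\[
s_1=a\tan a(t-\ell/2),\qquad s_2=s_3=a\sec a(t-\ell/2)
\]
on $[0,\ell]$. Its Higgs field is nilpotent, and
\[
f_\ell=4a\tan(a\ell/2)-a^2\ell,\qquad
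P(\beta)=P(\Ad(g)\beta)=2a\sec(a\ell/2).
\]
As $a\to\pi/\ell$ the quantity estimated in Theorem \ref{global} tends to
$-\pi^2/\ell$. For general $K$ we may take the $e_i$ to be a principal triple.
Then $|e_i|=\varrho$, and every term is multiplied by $\varrho^2$. So the
lower bound in Theorem \ref{global} is optimal for every group. At the other
extreme $f_\ell(g,0)=d(g)^2/\ell$, so the upper bound has the right order in
both $\ell$ and $g$.

\end{document}
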